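\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{fthm}{Theorem}[section]
\newtheorem{flemma}{Lemma}[section]
\newtheorem{fprop}{Proposition}[section]
\newtheorem{fcor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{fdefi}{Definition}[section]
\newtheorem{fexmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{frmk}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\blk}[3]{\begin{pmatrix} #1 & #2 \\ #2^* & #3 \end{pmatrix}}

\begin{document}

\title{On the Lorentzian Property of General Inverse $\sigma_k$ Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

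\begin{abstract}
Lin proved that a strictly $\Upsilon$-stable general inverse $\sigma_k$ equation has a convex level set. We prove that the operator satisfies the Alexandrov--Fenchel inequalities on its whole admissible cone. The arguments may be arbitrary admissible Hermitian matrices, the degree may be smaller than the dimension, and each argument may be admissible for a different equation. We determine the equality cases for generic equations and for each single strictly $\Upsilon$-stable equation. This confirms Lin's conjecture that the level set has a positive-definite Hessian. As an application, we obtain a Hodge index theorem and mixed Khovanskii--Teissier inequalities for these equations on compact K\"ahler manifolds. An example shows that the inequalities do not follow from the ideal G\aa rding property of Fang--Ma.
\end{abstract}
\maketitle

\section{Introduction}

Fix a compact connected K\"ahler manifold $(M,\omega)$ of complex dimension $n$, an integer $1\le d\le n$, and real constants $c_0,\dots,c_{d-1}$. We are concerned with the equation
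\begin{equation}\label{eq:main}
\chi^d\wedge\omega^{n-d}=\sum_{k=0}^{d-1}c_k\binom dk\chi^k\wedge\omega^{n-k}
\end{equation}
for a closed real $(1,1)$-form $\chi$. When $d=n$, this is the \emph{general inverse $\sigma_k$ equation}. Its special cases include the complex Monge--Amp\`ere equation solved by Yau \cite{Yau}, the J-equation studied by Song--Weinkove \cite{SW} and Collins--Sz\'ekelyhidi \cite{CS}, and the deformed Hermitian--Yang--Mills (dHYM) equation studied by Collins--Jacob--Yau \cite{CJY}. The case $d<n$ includes the Hessian and Hessian quotient equations. Put $S_k\coloneqq\sigma_k/\binom nk$. In terms of the Hermitian endomorphism $A=\omega^{-1}\chi$, equation \eqref{eq:main} reads $f(A)=0$, where
\[
f(A)\coloneqq S_d(A)-\sum_{k=0}^{d-1}c_k\binom dk S_k(A),\qquad r(s)\coloneqq f(sI)=s^d-\sum_{k=0}^{d-1}c_k\binom dk s^k .
\]

Following Lin \cite{Lin}, we call $r$ \emph{right-Noetherian} if $r^{(k)}$ has a largest real root $x_k$ for each $0\le k<d$ and $x_0\ge x_1\ge\cdots\ge x_{d-1}$. We call it \emph{strictly right-Noetherian} if also $x_0>x_1$. For $d=n$, Lin showed that the strict condition is equivalent to strict $\Upsilon$-stableness. His main theorem \cite[Theorems 1.1 and 3.1]{Lin} says that the level set is then convex and contains no segment. He conjectured that its Hessian is positive-definite \cite[Conjecture 1.1]{Lin}, and verified this along the curve $\lambda_1=\cdots=\lambda_{n-1}$. Convexity is used in the solvability theorem of Lin \cite{LinS} and in the numerical criteria of Chen--Nie--Xu \cite{CNX} and Fu--Li--Zhang--Zhang \cite{FLZZ}.

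The strongest extension of Lin's theorem known to us is due to Fang--Ma \cite{FM1,FM2}; see also \cite{FM3}. They proved that for every right-Noetherian $r$ of degree $d\le n$, the polynomial $f(\lambda)$ in the eigenvalues is \emph{ideal G\aa rding} \cite[Theorems 1.3 and 1.4]{FM2}. In particular, the admissible component of $\{f>0\}$ is convex and $f^{1/d}$ is concave on it. Moreover, for each fixed admissible $\lambda$, the polynomial $t^df(\lambda+v/t)$ in $(v,t)$ is Lorentzian in the sense of Br\"and\'en--Huh \cite{BH}. The last statement gives Alexandrov--Fenchel inequalities for points that lie coordinatewise above one common admissible point. It does not apply to two distinct points of the level set of a strictly right-Noetherian equation. When $r$ has only real roots, the homogenization of $f$ is hyperbolic, and G\aa rding's theory \cite{Gar} gives these inequalities on the whole admissible cone. In general, however, $f$ is not hyperbolic.

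In this work, we prove the inequalities on the whole cone for every right-Noetherian $r$, and we let the equation vary together with the matrix. We need two definitions. For a homogeneous polynomial $P$ of degree $d$, we write $P(X_1,\dots,X_d)$ for the symmetric multilinear form with $P(X,\dots,X)=P(X)$.

\begin{fdefi}[Lorentzian polynomial]\label{D:lor}
A homogeneous polynomial $P$ of degree $d$ on a real vector space $V$ is \emph{Lorentzian on} a nonempty set $K\subset V$ if the following hold for all $X_1,\dots,X_d\in K$:
\begin{itemize}
\item[(P)] $P(X_1,\dots,X_d)>0$;
\item[(H)] if $d\ge2$, the quadratic form $P(\cdot,\cdot,X_3,\dots,X_d)$ on $V$ has at most one positive eigenvalue.
\end{itemize}
\end{fdefi}

For open convex cones, this is the notion of Br\"and\'en--Leake \cite{BL}. We do not assume that $K$ is convex, since convexity is one of our conclusions.

Next, let $W_d\coloneqq\{x\in\R^d: x_0\ge\cdots\ge x_{d-1}\}$. The monic right-Noetherian polynomial with root sequence $x\in W_d$ is the Gon\v carov polynomial
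\begin{equation}\label{eq:G}
G_d(s;x)\coloneqq d!\int_{x_0}^{s}\int_{x_1}^{t_1}\cdots\int_{x_{d-1}}^{t_{d-1}}dt_d\cdots dt_1=\sum_{k=0}^dg_k(x)s^k .
\end{equation}

\begin{fdefi}[Universal operator]\label{D:univ}
Let $\Herm_n$ be the space of $n\times n$ Hermitian matrices. We define a homogeneous polynomial of degree $d$ on $\Herm_n\oplus\R^d$ by
\[
\Phi(A,x)=\Phi_{d,n}(A,x)\coloneqq\sum_{k=0}^dg_k(x)S_k(A).
\]
For $x\in W_d$, let $\Gamma_x=\Gamma^n_x$ be the connected component of $\{A:\Phi(A,x)>0\}$ containing $sI$ for all $s>x_0$. We put
\[
\K=\K_{d,n}\coloneqq\{(A,x):x\in W_d,\ A\in\Gamma_x\}.
\]
\end{fdefi}

Thus $f=\Phi(\cdot,x)$ when $r$ has root sequence $x$. For $d=n$, the diagonal matrices in $\Gamma_x$ form the $\Upsilon$-stable component of \cite{Lin}. Our main result is the following, where $\one=(1,\dots,1)$.

\begin{fthm}[Lorentzian property]\label{T:main}
For all $1\le d\le n$, the polynomial $\Phi$ is Lorentzian on $\K$. That is, for $X_j=(A_j,x^{(j)})\in\K$ we have $\Phi(X_1,\dots,X_d)>0$ and, when $d\ge 2$,
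\begin{equation}\label{eq:AF}
\Phi(Y,X_2,X_3,\dots,X_d)^2\ge\Phi(Y,Y,X_3,\dots,X_d)\,\Phi(X_2,X_2,X_3,\dots,X_d)
\end{equation}
for every $Y\in\Herm_n\oplus\R^d$. If the sequences $x^{(3)},\dots,x^{(d)}$ are strictly decreasing, then equality holds in \eqref{eq:AF} exactly when $Y\in\R X_2+\R(I,\one)$.
\end{fthm}

\begin{fcor}[G\aa rding and Brunn--Minkowski inequalities]\label{C:BM}
The set $\K$ is a convex cone, so that $\Gamma_x+\Gamma_y\subset\Gamma_{x+y}$ for $x,y\in W_d$. The function $\Phi^{1/d}$ is concave on $\K$, and
\[
\Phi(X_1,\dots,X_d)\ge\Phi(X_1)^{1/d}\cdots\Phi(X_d)^{1/d}\qquad\text{for all }X_1,\dots,X_d\in\K.
\]
\end{fcor}

For fixed $x$, the convexity and concavity statements recover the results of Lin and Fang--Ma, and our proof does not use those results. The mixed inequalities are strictly stronger information: Example~\ref{E:ideal} gives an ideal G\aa rding polynomial for which they fail.

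For a single equation, we write
\[
F(A,t)\coloneqq t^df(A/t)=\Phi(A,tx),\qquad f(A_1,\dots,A_d)\coloneqq F\bigl((A_1,1),\dots,(A_d,1)\bigr).
\]
In the strict case, we obtain nondegeneracy up to the boundary.

\begin{fthm}[Strict convexity]\label{T:strict}
Let $r$ be strictly right-Noetherian of degree $2\le d\le n$, with root sequence $x$, and let $A_1,\dots,A_d\in\overline{\Gamma}_x$.
\begin{enumerate}
\item The form $F\bigl(\cdot,\cdot,(A_3,1),\dots,(A_d,1)\bigr)$ on $\Herm_n\oplus\R$ is nondegenerate, of signature $(1,n^2)$.
\item We have $f(A_1,\dots,A_d)\ge0$, with equality if and only if $A_1=\cdots=A_d\in\partial\Gamma_x$.
\item The level set $\partial\Gamma_x$ is a smooth hypersurface, and $D^2f(A)[T,T]<0$ for every $A\in\partial\Gamma_x$ and every $T\ne0$ with $Df(A)[T]=0$.
\end{enumerate}
In particular, if $\lambda_n$ is written as a function of $\lambda_1,\dots,\lambda_{n-1}$ on the level set, then its Hessian is positive-definite everywhere. Hence \cite[Conjecture 1.1]{Lin} holds.
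\end{fthm}

\begin{frmk}
The hypothesis $x_0>x_1$ is necessary. If $x_0=x_1$, then $\partial\Gamma_x$ contains the ray $x_0I+t\xi\xi^*$, $t\ge0$, for every $\xi\in\mathbb C^n$. For $d=n$ and diagonal matrices, part (2) says that any $n$ points $\lambda^1,\dots,\lambda^n$ of the level set satisfy
\[
\sum_{\pi}f\bigl(\lambda^{\pi(1)}_1,\dots,\lambda^{\pi(n)}_n\bigr)\ge0,
\]
where $\pi$ runs over all permutations. Equality holds only when the points coincide.
\end{frmk}

These pointwise results have global counterparts. We identify a $(1,1)$-form $\chi$ with $\omega^{-1}\chi$ and put
\[
\Phi_M([\chi],x)\coloneqq\int_M\Phi(\chi,x)\,\omega^n=\sum_{k=0}^d g_k(x)\int_M\chi^k\wedge\omega^{n-k}.
\]
Let $\K_M$ be the set of pairs $([\chi],x)\in H^{1,1}(M;\R)\times W_d$ such that some smooth representative of $[\chi]$ lies in $\Gamma_x$ at every point.

\begin{fthm}[Hodge index theorem]\label{T:hodge}
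The polynomial $\Phi_M$ is Lorentzian on $\K_M$. Suppose in addition that $d\ge2$, that $r$ is strictly right-Noetherian with root sequence $x$, and that $\chi_1,\dots,\chi_d$ are smooth closed real $(1,1)$-forms lying in $\overline\Gamma_x$ at every point. Then
\[
\int_Mf(\chi_1,\dots,\chi_d)\,\omega^n\ge0,
\]
with equality if and only if $\chi_1=\cdots=\chi_d$ is a solution of \eqref{eq:main}. Moreover, the form
\[
\int_MF\bigl(\cdot,\cdot,(\chi_3,1),\dots,(\chi_d,1)\bigr)\,\omega^n
\]
on $H^{1,1}(M;\R)\oplus\R$ has signature $(1,h^{1,1})$.
\end{fthm}

Earlier inequalities of this kind were obtained by Xiao \cite{Xiao} for hyperbolic polynomials and by Collins \cite{Col} for concave elliptic operators. Example~\ref{E:AM} gives a non-hyperbolic equation for which Theorem~\ref{T:hodge} replaces the geometric mean in the classical Khovanskii--Teissier inequality by the arithmetic mean.

The proof of Theorem~\ref{T:main} is a symmetrization argument. We delete the off-diagonal part of the last row and column in all the matrices $A_j$ at once, and we lower their corner entries so that each $\Phi(X_j)$ is unchanged. What is lost in this step is controlled by the theorem in degree $d-1$. Repeating the step in varying directions drives every $A_j$ to a scalar matrix. On scalar matrices $\Phi$ is the volume of a Pitman--Stanley polytope, as Fang--Ma observed \cite{FM2}, and the classical Alexandrov--Fenchel inequality applies.

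The paper is arranged as follows. Section~\ref{sec:2} collects facts on Lorentzian polynomials, right-Noetherian polynomials, and the sets $\Gamma_x$. Section~\ref{sec:3} proves Theorem~\ref{T:main}, Corollary~\ref{C:BM}, and Theorem~\ref{T:strict}. Section~\ref{sec:4} proves Theorem~\ref{T:hodge} and gives the two examples.

\section{Preliminaries}\label{sec:2}

\subsection{Basic Properties of Lorentzian Polynomials}
All vector spaces are finite-dimensional. We write $D_X$ for the derivative in the direction $X$, and $\ind_+Q$ for the number of positive eigenvalues of a quadratic form $Q$. The condition $\ind_+Q\le1$ is preserved by limits and by linear pullbacks, and it holds whenever $Q\le0$ on some hyperplane. If $P$ is Lorentzian on $K$ of degree $d\ge1$ and $X\in K$, then $D_XP$ is Lorentzian on $K$, because its polarization is $d\,P(X,\cdot,\dots,\cdot)$.

The next two lemmas are standard. The second follows the argument of Alexandrov \cite{Ale}; see also \cite{BL}.

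\begin{flemma}\label{L:hyp}
Suppose that $\ind_+Q\le1$, $Q(E,E)\ge0$, and $Q(E,\cdot)\ne0$. If $Q(E,Y)=0$, then $Q(Y,Y)\le0$. If moreover $Q(E,E)>0$, then equality holds only for $Y\in\ker Q$.
\end{flemma}

\begin{proof}
Suppose that $Q(E,Y)=0$ and $Q(Y,Y)>0$. Choose $Z$ with $Q(E,Z)>0$. After subtracting a multiple of $Y$, we may assume that $Q(Y,Z)=0$. For small $\delta>0$, the vector $E+\delta Z$ is orthogonal to $Y$ and has positive square. This contradicts $\ind_+Q\le1$.

If $Q(E,E)>0$, then the space is $\R E\oplus E^\perp$. A null vector of the semi-definite form $Q|_{E^\perp}$ is orthogonal to both summands.
\end{proof}

Apply the lemma with $E=X_2$ to the projection of $Y$ onto $X_2^\perp$. We see that, given (P), condition (H) is equivalent to inequality \eqref{eq:AF}. Equality holds exactly when $Y\in\R X_2+\ker Q$, where $Q=P(\cdot,\cdot,X_3,\dots,X_d)$.

\begin{flemma}\label{L:ker}
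Let $P$ be Lorentzian on $K$ of degree $d\ge2$, and let $X_3,\dots,X_d$ be interior points of $K$. Then the kernel of $P(\cdot,\cdot,X_3,\dots,X_d)$ is $\{Y:D_YP\equiv0\}$.
\end{flemma}

\begin{proof}
Only one inclusion needs proof, and we may assume $d\ge3$. Let $Y$ be in the kernel and put $Q_Z\coloneqq P(\cdot,\cdot,Z,X_4,\dots,X_d)$. For $Z\in K$ we have $Q_Z(X_3,X_3)>0$ and $Q_Z(X_3,Y)=0$, so $Q_Z(Y,Y)\le0$. The linear function $Z\mapsto Q_Z(Y,Y)$ vanishes at the interior point $X_3$, hence it vanishes identically. By Lemma~\ref{L:hyp}, $Y\in\ker Q_Z$ for every $Z\in K$.

So $X_3$ may be replaced by any interior point of $K$, and then so may $X_4,\dots,X_d$ in turn. Since the interior of $K$ spans the space, $D_YP\equiv0$.
\end{proof}

\subsection{Right-Noetherian Polynomials and Pitman--Stanley Polytopes}
We write $x'=(x_1,\dots,x_{d-1})$, $x''=(x_2,\dots,x_{d-1})$, and $G_0=1$. By \eqref{eq:G},
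\begin{equation}\label{eq:Grec}
\partial_sG_d(s;x)=d\,G_{d-1}(s;x'),\qquad G_d(x_0;x)=0.
\end{equation}
For $x\in W_d$ and $d\ge 2$, induction shows that $G_d(\cdot;x)$ is strictly increasing on $[x_1,\infty)$ and has largest real root $x_0$. Hence it is the unique monic right-Noetherian polynomial with root sequence $x$. Also, $G_d(s+c;x+c\one)=G_d(s;x)$. Since $D_IS_k=kS_{k-1}$, it follows that
\begin{equation}\label{eq:transl}
D_{(I,\one)}\Phi\equiv0 .
\end{equation}

The polytope in the next proof is, up to an affine map, the one introduced by Pitman--Stanley \cite{PS}. Its use for right-Noetherian polynomials is due to Fang--Ma \cite{FM2}.

\begin{flemma}\label{L:PS}
The polynomial $G_d$ is Lorentzian on $U_d\coloneqq\{(s,x):x\in W_d,\ s>x_0\}$.
\end{flemma}

\begin{proof}
For $(s,x)\in U_d$, the polytope
\[
\Pi(s,x)\coloneqq\{t\in\R^d:s\ge t_1\ge\cdots\ge t_d,\ t_j\ge x_{j-1}\text{ for all }j\}
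\]
has nonempty interior, and its volume is $G_d(s;x)/d!$. Put $x_{-1}=s$, and let $\Delta_k$ be the set of $t$ with $1\ge t_1\ge\cdots\ge t_d\ge0$ and $t_j=1$ for $j\le k$. Then
\[
\Pi(s,x)=x_{d-1}\one+\sum_{k=0}^{d-1}(x_{k-1}-x_k)\Delta_k .
\]
The inclusion $\supset$ is immediate. For $\subset$, take as the $k$-th summand the vector with entries $\min\{\max\{t_j-x_k,0\},\,x_{k-1}-x_k\}$.

Thus $\Pi$ is Minkowski linear on $U_d$, and $G_d(X_1,\dots,X_d)/d!$ is the mixed volume of $\Pi(X_1),\dots,\Pi(X_d)$. This gives (P). Put $Q=G_d(\cdot,\cdot,X_3,\dots,X_d)$. The Alexandrov--Fenchel inequality \cite[Theorem 7.3.1]{Sch} says that
\[
Q(X_1,X_2)^2\ge Q(X_1,X_1)\,Q(X_2,X_2)\qquad\text{for }X_1,X_2\in U_d.
\]
Take $X_2$ in the interior of $U_d$ and $X_1=X_2+\delta Y$, where $Q(X_2,Y)=0$ and $\delta>0$ is small. We get $Q(Y,Y)\le0$, which gives (H).
\end{proof}

\subsection{$\Upsilon$-Cones of Hermitian Matrices}
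We write a matrix $A\in\Herm_n$ as
\[
A=\blk{B}{b}{u},\qquad B\in\Herm_{n-1},\quad b\in\mathbb C^{n-1},\quad u\in\R .
\]
Expanding $\det(A+yI)$ along the last row and column gives
\[
\sigma_k(A)=\sigma_k(B)+u\,\sigma_{k-1}(B)-D_{bb^*}\sigma_{k-1}(B).
\]
Together with \eqref{eq:Grec}, this yields
\begin{equation}\label{eq:block}
\Phi(A,x)=\Theta(B,x)+uH(B,x)-D_{bb^*}H(B,x),
\end{equation}
where
\[
\Theta(B,x)\coloneqq\sum_k\frac{g_k(x)}{\binom nk}\sigma_k(B),\qquad H(B,x)\coloneqq\sum_k\frac{g_k(x)}{\binom nk}\sigma_{k-1}(B)=\frac dn\,\Phi_{d-1,n-1}(B,x').
\]
In degree zero, we set $\Phi=1$ and let $\Gamma$ be the whole space. Each $\Gamma_x$ is invariant under unitary conjugation, since conjugation permutes the components of $\{\Phi(\cdot,x)>0\}$ and fixes the scalar matrices. By homogeneity, $\Gamma_{tx}=t\Gamma_x$ for $t>0$.

The following proposition is essentially contained in \cite[Section 2.2]{Lin} for $d=n$, and in \cite{FM1,CNX} in general. We include a short proof. Its first step is a variant of Lin's Lagrange multiplier argument.

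\begin{fprop}\label{P:cone}
Let $1\le d\le n$ and $x\in W_d$.
\begin{enumerate}
\item[(a)] $A\in\Gamma^n_x$ if and only if $B\in\Gamma^{n-1}_{x'}$ and $\Phi(A,x)>0$.
\item[(b)] $D_{\xi\xi^*}\Phi(\cdot,x)>0$ on $\Gamma_x$ for every $\xi\ne0$, and $\Gamma_x+N\subset\Gamma_x$ for every $N\ge0$.
\item[(c)] $sI\in\Gamma_x$ if and only if $s>x_0$. Also, $\tr A>nx_{d-1}$ on $\Gamma_x$.
\item[(d)] If $d\ge2$, $c>0$, and $C\in\R$, then $\{A\in\Gamma_x:\Phi(A,x)=c,\ \tr A\le C\}$ is compact.
\end{enumerate}
\end{fprop}

\begin{proof}
We use induction on $d$. For $d=1$ we have $\Phi=\frac1n\tr A-x_0$, and the statements are clear. Let $d\ge2$, write $\Gamma'=\Gamma^{n-1}_{x'}$, and suppress $x$ from the notation.

First, we claim that $\Theta\le0$ on $\partial\Gamma'$. By (b) and (c) for $\Gamma'$, every line in the direction $I$ meets $\Gamma'$ in an open half-line. Along this half-line, $H$ increases from $0$ to $\infty$ with positive derivative. Let $B\in\Gamma'$ be diagonal and put $\epsilon=H(B)$. For $\theta\in[0,1]$, there is a unique $\mu(\theta)$ with
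\[
\Lambda(\theta)\coloneqq\theta B+\mu(\theta)I\in\Gamma',\qquad H(\Lambda(\theta))=\epsilon,
\]
and $\mu$ is smooth. We have $\Lambda(1)=B$ and $\Lambda(0)=sI$, where $s>x_1$ and $\partial_sG_d(s)=n\epsilon$.

Let $\lambda_i(\theta)$ be the diagonal entries of $\Lambda(\theta)$, and put $H_i=\partial H/\partial\lambda_i>0$. Then $\sum_iH_i\dot\lambda_i=0$, and $\lambda_i-\theta\dot\lambda_i=\mu-\theta\dot\mu$ does not depend on $i$. The identity $\partial_i\sigma_k=\sigma_{k-1}-\lambda_i\partial_i\sigma_{k-1}$ gives $\partial\Theta/\partial\lambda_i=H-\lambda_iH_i$. Therefore
\[
\frac{d}{d\theta}\bigl(\Theta(\Lambda)-\epsilon\tr\Lambda\bigr)=-\sum_i\lambda_iH_i\dot\lambda_i=-\theta\sum_iH_i\dot\lambda_i^2\le0 .
\]
Since $\Theta(sI)=G_d(s)-s\epsilon$ by \eqref{eq:block}, we obtain
\[
\Theta(B)\le G_d(s)+\epsilon(\tr B-ns).
\]
By unitary invariance, this holds for every $B\in\Gamma'$. When $B$ tends to a point of $\partial\Gamma'$, we have $\epsilon\to0$ and $s\to x_1$. As $G_d(x_1)\le G_d(x_0)=0$, the claim follows.

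On $\partial\Gamma'$ we also have $H=0$ and $D_{bb^*}H\ge0$. So \eqref{eq:block} gives $\Phi(A)\le0$ whenever $B\in\partial\Gamma'$. Hence the set $\{A:B\in\Gamma',\ \Phi(A)>0\}$ is both open and closed in $\{\Phi>0\}$. It is connected, because it is the strict epigraph, in the variable $u$, of a continuous function on $\Gamma'\times\mathbb C^{n-1}$. It contains $sI$ for $s>x_0$. This proves (a).

For (b), by unitary invariance and the spectral theorem, it suffices to consider $\xi=e_n$ and $N=te_ne_n^*$ with $t\ge0$. Then (b) follows from (a) and $\partial_u\Phi=H>0$.

The first part of (c) follows from (a) and the monotonicity of $G_d$ on $[x_1,\infty)$. Next, the compression of $A\in\Gamma_x$ to any hyperplane lies in $\Gamma'$. So
\[
\tr A-\xi^*A\xi>(n-1)x_{d-1}\qquad\text{for every unit vector }\xi .
\]
Summing over an orthonormal basis gives the second part of (c). When $\tr A\le C$, the same inequality bounds the eigenvalues of $A$ from above, and then (c) bounds them from below. The set in (d) is closed because $\Gamma_x$ is closed in $\{\Phi>0\}$. This proves (d).
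\end{proof}

Iterating (a) gives a criterion of Sylvester type. Let $A_{[m]}$ be the upper left $m\times m$ block of $A$. For $x\in W_d$,
\begin{equation}\label{eq:syl}
(A,x)\in\K\iff\Phi_{d-k,n-k}\bigl(A_{[n-k]},(x_k,\dots,x_{d-1})\bigr)>0\ \text{ for all }0\le k<d .
\end{equation}
In particular, $(A,x)\in\K$ is an interior point of $\K$ when $x$ is strictly decreasing.

\section{Lorentzian Property of General Inverse $\sigma_k$ Equations}\label{sec:3}

We first study the last two terms of \eqref{eq:block}. Twice in this section we add two forms that are non-positive on the same hyperplane. This device is borrowed from the sum lemma of Anari--Liu--Oveis Gharan--Vinzant \cite{ALOV}.

Let $Z$ be a real vector space. For $X=(A,z)\in\Herm_n\oplus Z$, we write $\bar X\coloneqq(B,z)$. We put $E\coloneqq(e_ne_n^*,0)$, so that $D_E=\partial_u$ and $\bar E=0$.

\begin{flemma}[Bordering]\label{L:border}
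Let $H$ be a homogeneous polynomial of degree $e\ge0$ on $\Herm_{n-1}\oplus Z$ with $D_{bb^*}^2H\equiv0$ for all $b\in\mathbb C^{n-1}$. Suppose that $H$ is Lorentzian on a set $K'$ satisfying $K'+(N,0)\subset K'$ for all $N\ge0$. Then
\[
H^\sharp(A,z)\coloneqq uH(B,z)-D_{bb^*}H(B,z)
\]
is Lorentzian on $K^\sharp\coloneqq\{(A,z):u>0,\ (B-bb^*/u,z)\in K'\}$.
\end{flemma}

\begin{proof}
The polynomial $H^\sharp$ is homogeneous of degree $e+1$, and $\bar X\in K'$ for every $X\in K^\sharp$. We use induction on $e$. For $e=0$, $H^\sharp$ is a positive multiple of $u$, and there is nothing to prove. Let $e\ge1$ and $X_1,\dots,X_{e+1}\in K^\sharp$.

For $u\ne0$ we have $H^\sharp=uH(B-bb^*/u,z)$. For any $w\in\mathbb C^{n-1}$, the invertible linear map
\[
(B,b,u)\mapsto(B-bw^*-wb^*+uww^*,\ b-uw,\ u)
\]
preserves $u$ and $B-bb^*/u$. Hence it preserves $H^\sharp$ and $K^\sharp$. After applying such a map, we may assume that the matrix of $X_{e+1}$ has $b=0$. Let $v>0$ be its corner entry, and put $H_1\coloneqq D_{\bar X_{e+1}}H$. Then
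\begin{equation}\label{eq:der}
D_{X_{e+1}}H^\sharp=vH+H_1^\sharp .
\end{equation}
The polynomial $H_1$ satisfies the hypotheses in degree $e-1$, so $H_1^\sharp$ is Lorentzian on $K^\sharp$. Polarizing \eqref{eq:der} gives (P).

It remains to prove (H). If $e=1$, then $H$ is linear and positive on the rays $\bar X_1+t(bb^*,0)$, $t\ge0$. So $D_{bb^*}H\ge0$, and $H^\sharp\le0$ on the hyperplane $u=0$. If $e\ge2$, then \eqref{eq:der} gives
\[
(e+1)H^\sharp(Y,Y,X_3,\dots,X_{e+1})=vH(\bar Y,\bar Y,\bar X_3,\dots,\bar X_e)+H_1^\sharp(Y,Y,X_3,\dots,X_e).
\]
Consider the nonzero linear function $\ell(Y)\coloneqq H(\bar Y,\bar X_3,\dots,\bar X_{e+1})$. The first term on the right is non-positive on $\ker\ell$, by Lemma~\ref{L:hyp} applied to the vector $\bar X_{e+1}$. Since $D_EH_1^\sharp=H_1$, we have
\[
H_1^\sharp(E,Y,X_3,\dots,X_e)=\ell(Y),\qquad \ell(E)=0.
\]
So Lemma~\ref{L:hyp}, applied to the null vector $E$, shows that the second term is non-positive on $\ker\ell$ as well. This proves (H).
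\end{proof}

We can now prove the main assertion of Theorem~\ref{T:main}.

\begin{fthm}\label{T:lor}
For all $1\le d\le n$, the polynomial $\Phi_{d,n}$ is Lorentzian on $\K_{d,n}$.
\end{fthm}

\begin{proof}
We use induction on $d$. The case $d=1$ is trivial, so let $d\ge2$. By induction, the polynomial $H$ in \eqref{eq:block} is Lorentzian on
\[
K'\coloneqq\{(B,x):x\in W_d,\ B\in\Gamma^{n-1}_{x'}\}.
\]
Each $\sigma_k$ is affine along matrices of rank one, and $K'+(N,0)\subset K'$ for $N\ge 0$ by Proposition~\ref{P:cone}(b). So Lemma~\ref{L:border} applies to $H$, with $Z=\R^d$.

For a tuple $\bX=(X_1,\dots,X_d)\in\K^d$, a number $\epsilon>0$, and $Y=(T,z)\in\Herm_n\oplus\R^d$, we write
\[
\Phi(\bX)\coloneqq\Phi(X_1,\dots,X_d),\qquad Q^\epsilon_{\bX}(Y,Y)\coloneqq\Phi(Y,Y,X_3,\dots,X_d)-\epsilon|z|^2 .
\]
It suffices to prove that $\Phi(\bX)>0$ and that $\ind_+Q^\epsilon_\bX\le1$ for every $\epsilon>0$.

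\smallskip
\emph{Step 1: one reduction.} For $X=(A,x)\in\K$, put
\[
\gamma(X)\coloneqq\frac{D_{bb^*}H(B,x)}{H(B,x)},\qquad X^\flat\coloneqq\left(\begin{pmatrix}B&0\\0&u-\gamma(X)\end{pmatrix},x\right),\qquad X^\sharp\coloneqq\left(\blk{B}{b}{\gamma(X)},x\right).
\]
By Proposition~\ref{P:cone}(a) and (b), we have $\gamma(X)\ge0$, with equality only if $b=0$. By \eqref{eq:block}, $\Phi(X^\flat)=\Phi(X)$. Hence $X^\flat\in\K$ by Proposition~\ref{P:cone}(a).

For $\eta>0$ and $0\le t\le1/(\gamma(X)+\eta)$, we have
\[
H(B-tbb^*,x)=\bigl(1-t\gamma(X)\bigr)H(B,x)>0 .
\]
So this segment stays in $K'$, and $X^\sharp+\eta E\in K^\sharp$. Letting $\eta\to0$ in Lemma~\ref{L:border}, we get
\begin{equation}\label{eq:sharp}
H^\sharp(X_1^\sharp,\dots,X_d^\sharp)\ge0,\qquad\ind_+H^\sharp(\cdot,\cdot,X_3^\sharp,\dots,X_d^\sharp)\le1 .
\end{equation}

Write $\bX^\flat=(X_1^\flat,\dots,X_d^\flat)$. We \textbf{claim} that
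\begin{equation}\label{eq:claim}
\Phi(\bX)\ge\Phi(\bX^\flat),\qquad\text{and}\qquad \ind_+Q^\epsilon_{\bX^\flat}\le1\ \Longrightarrow\ \ind_+Q^\epsilon_\bX\le1 .
\end{equation}
By \eqref{eq:block}, the following is an identity between homogeneous polynomials in the independent variables $(B,b,u,g,x)$:
\begin{equation}\label{eq:split}
\Phi\left(\blk{B}{b}{u},x\right)=\Phi\left(\begin{pmatrix}B&0\\0&u-g\end{pmatrix},x\right)+H^\sharp\left(\blk{B}{b}{g},x\right).
\end{equation}
We may therefore polarize it, with a different value of $g$ in each argument. Taking $g=\gamma(X_j)$ in the $j$-th argument gives
\[
\Phi(\bX)=\Phi(\bX^\flat)+H^\sharp(X_1^\sharp,\dots,X_d^\sharp).
\]
By \eqref{eq:sharp}, this proves the first half of the claim.

Next, put $Y$ with $g=0$ in the first two arguments. Let $Y^0$ be $Y$ with the off-diagonal blocks of its matrix deleted, and let $Y^1$ be $Y$ with the corner entry deleted. Then
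\begin{equation}\label{eq:Qsplit}
Q^\epsilon_\bX(Y,Y)=Q^\epsilon_{\bX^\flat}(Y^0,Y^0)+H^\sharp(Y^1,Y^1,X_3^\sharp,\dots,X_d^\sharp).
\end{equation}
The points $X_j$, $X_j^\flat$, $X_j^\sharp$ have the same projection $\bar X_j\in K'$, and $Y$, $Y^0$, $Y^1$ have the same projection $\bar Y$. Since $D_E\Phi=D_EH^\sharp=H$, it follows that
\[
Q^\epsilon_{\bX^\flat}(E,Y^0)=H^\sharp(E,Y^1,X_3^\sharp,\dots,X_d^\sharp)=\tfrac1dH(\bar Y,\bar X_3,\dots,\bar X_d)\eqqcolon\ell(Y).
\]
Here $\ell(X_1)>0$, and $E$ is a null vector of both forms because $\bar E=0$. If $\ind_+Q^\epsilon_{\bX^\flat}\le1$, then by Lemma~\ref{L:hyp} and \eqref{eq:sharp}, both terms on the right of \eqref{eq:Qsplit} are non-positive on $\ker\ell$. This proves the claim.

\smallskip
\emph{Step 2: iteration.} By unitary invariance, we may perform Step 1 in any orthonormal frame $U$ of $\mathbb C^n$, and \eqref{eq:claim} still holds. The reduction in the frame $U$ preserves $x^{(j)}$ and $\Phi(X_j)$, and it lowers $\tr A_j$ by an amount $\gamma_U(X_j)\ge0$. The function
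\[
\delta(\bX)\coloneqq\max_U\sum_{j=1}^d\gamma_U(X_j)
\]
is continuous on $\K^d$. If $\delta(\bX)=0$, then every unit vector is an eigenvector of every $A_j$, so all the $A_j$ are scalar matrices.

Put $\bX^0=\bX$, and let $\bX^{k+1}$ be the reduction of $\bX^k$ in a frame attaining $\delta(\bX^k)$. The traces are bounded below by Proposition~\ref{P:cone}(c), so $\sum_k\delta(\bX^k)<\infty$. By Proposition~\ref{P:cone}(d), a subsequence of $\bX^k$ converges to some $\bX^\infty\in\K^d$, and $\delta(\bX^\infty)=0$. Hence
\[
X_j^\infty=(s_jI,x^{(j)}),\qquad\text{with }p_j\coloneqq(s_j,x^{(j)})\in U_d .
\]
By \eqref{eq:claim} and Lemma~\ref{L:PS},
\[
\Phi(\bX)\ge\Phi(\bX^\infty)=G_d(p_1,\dots,p_d)>0 .
\]
This is (P).

\smallskip
\emph{Step 3: the signature.} Let $T_0$ be trace-free. Then $S_1(T_0)=0$ and $S_2(T_0)=-\tr T_0^2/(n(n-1))$. Since $S_k(sI+T_0)=\sum_i\binom kis^{k-i}S_i(T_0)$, we have
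\[
\Phi(sI+T_0,x)=G_d(s;x)-\binom d2\frac{\tr T_0^2}{n(n-1)}\,G_{d-2}(s;x'')+\text{terms of degree at least $3$ in $T_0$}.
\]
We polarize this with scalar matrices in the last $d-2$ arguments, so the terms of degree at least $3$ drop out. For $Y=(sI+T_0,z)$, we get
\[
Q^\epsilon_{\bX^\infty}(Y,Y)=q\bigl((s,z),(s,z)\bigr)-\frac{\kappa}{n(n-1)}\tr T_0^2-\epsilon|z|^2 .
\]
Here $q\coloneqq G_d(\cdot,\cdot,p_3,\dots,p_d)$, and $\kappa$ is the polarization of $G_{d-2}(s;x'')$ evaluated at $p_3,\dots,p_d$. By Lemma~\ref{L:PS}, we have $\ind_+q\le1$ and $\kappa>0$. By \eqref{eq:Grec}, $q((1,0),(1,0))=\kappa$.

Consider the hyperplane of those $Y$ with $q((1,0),(s,z))=0$. On it, all three terms above are non-positive by Lemma~\ref{L:hyp}. If they all vanish, then $T_0=0$ and $z=0$, and so $s=0$. Thus $Q^\epsilon_{\bX^\infty}$ is negative-definite on a hyperplane. This is an open condition, so $\ind_+Q^\epsilon_{\bX^k}\le1$ for some $k$. Applying \eqref{eq:claim} $k$ times gives $\ind_+Q^\epsilon_\bX\le1$. Letting $\epsilon\to0$ proves (H).
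\end{proof}

For the equality cases, we determine the directions in which $\Phi$ is constant.

\begin{flemma}\label{L:lin}
Let $d\ge2$, $x\in W_d$, and $Y=(T,z)$. Suppose that $D_Y\Phi$ vanishes on $\Herm_n\times\{0,x\}$. Then $T=z_{d-1}I$, and $z_k=z_{d-1}$ for every $k\le d-2$ with $x_k>x_{k+1}$.
\end{flemma}

\begin{proof}
By \eqref{eq:transl}, we may subtract $z_{d-1}(I,\one)$ from $Y$ and assume that $z_{d-1}=0$. We have $\Phi=S_d-d\,x_{d-1}S_{d-1}$ up to terms of degree at least $2$ in $x$. So the hypothesis at $0$ says that $D_TS_d\equiv0$. Applying $D_I^{d-2}$ gives $D_TS_2\equiv0$. The form $2\sigma_2(A)=(\tr A)^2-\tr A^2$ is nondegenerate for $n\ge2$, hence $T=0$.

The hypothesis at $x$ now says that $D_zG_d(s;x)=0$ for all $s$. Differentiating the identity $\partial_s^kG_d(x_k;x)=0$ in the direction $z$ gives $z_k\,\partial_s^{k+1}G_d(x_k;x)=0$. The second factor is positive when $x_k>x_{k+1}$.
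\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Positivity and \eqref{eq:AF} follow from Theorem~\ref{T:lor}. If $x^{(3)},\dots,x^{(d)}$ are strictly decreasing, then $X_3,\dots,X_d$ are interior points of $\K$. By Lemma~\ref{L:ker}, Lemma~\ref{L:lin}, and \eqref{eq:transl}, the kernel of $\Phi(\cdot,\cdot,X_3,\dots,X_d)$ is $\R(I,\one)$. The equality case now follows from the remark after Lemma~\ref{L:hyp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:BM}]
Let $X,\tilde X\in\K$. Their truncations in \eqref{eq:syl} lie in $\K_{d-k,n-k}$. By (P) and the binomial expansion, every polynomial in \eqref{eq:syl} is positive at $X+\tilde X$. Hence $\K$ is a convex cone.

The inequalities hold for any polynomial $P$ of degree $d$ that is Lorentzian on a convex cone, by the following classical argument. Let $m_k$ be the polarization of $P$ evaluated at $k$ copies of $X$ and $d-k$ copies of $\tilde X$. By (P) and (H), the sequence $m_k$ is positive and log-concave, so $m_k\ge P(X)^{k/d}P(\tilde X)^{1-k/d}$. Summing with binomial weights gives
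\[
P(X+\tilde X)^{1/d}\ge P(X)^{1/d}+P(\tilde X)^{1/d},
\]
which is the concavity. Finally, induction on $d$, applied to $D_{X_1}P$, gives
\[
P(X_1,\dots,X_d)^{d-1}\ge\prod_{j=2}^dP(X_1,X_j,\dots,X_j)\ge\prod_{j=1}^dP(X_j)^{(d-1)/d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:strict}]
Since $x_0>x_1$, we can choose $0<c<-r(x_1)$. Then $r+c$ is right-Noetherian with root sequence $\tilde x=(\tilde x_0,x_1,\dots,x_{d-1})$, where $x_1<\tilde x_0<x_0$. The set $\overline\Gamma_x$ is connected and $f+c>0$ on it, so
\begin{equation}\label{eq:incl}
\overline\Gamma_x\subset\Gamma_{\tilde x}.
\end{equation}
By Theorem~\ref{T:main}, the polynomial $\tilde F(A,t)\coloneqq\Phi(A,t\tilde x)=F(A,t)+ct^d$ is Lorentzian on the open cone $\{(A,t):t>0,\ A/t\in\Gamma_{\tilde x}\}$. By \eqref{eq:incl}, this cone contains the points $X_j\coloneqq(A_j,1)$. Put
\[
Q\coloneqq F(\cdot,\cdot,X_3,\dots,X_d),\qquad\tilde Q\coloneqq\tilde F(\cdot,\cdot,X_3,\dots,X_d).
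\]

(1) Let $(T,\tau)\in\ker\tilde Q$. By Lemma~\ref{L:ker}, $D_{(T,\tau\tilde x)}\Phi$ vanishes on $\Herm_n\times\R\tilde x$. Lemma~\ref{L:lin} gives $T=\tau x_{d-1}I$ and $\tau\tilde x_0=\tau x_{d-1}$, so $(T,\tau)=0$. Hence $\tilde Q$ is nondegenerate, and it is negative-definite on a hyperplane. The same is then true of $Q=\tilde Q-c\tau^2$ on that hyperplane.

By Theorem~\ref{T:main} and continuity, $Q\ge0$ on the open cone over $\Gamma_x$. A nonzero quadratic form cannot vanish on an open set, so $Q$ takes a positive value. This proves (1). It also shows that
\begin{equation}\label{eq:plane}
Q\text{ is not positive semi-definite on any two-dimensional subspace.}
\end{equation}

(2) By Theorem~\ref{T:main} and continuity, the numbers $Q(X_1,X_1)$, $Q(X_2,X_2)$, and $Q(X_1,X_2)=f(A_1,\dots,A_d)$ are non-negative. If the last one is zero, then $X_1$ and $X_2$ are proportional by \eqref{eq:plane}, so $A_1=A_2$. By symmetry, all the $A_j$ are equal. Then $f(A_1)=0$, so $A_1\in\partial\Gamma_x$. The converse is clear.

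(3) By Proposition~\ref{P:cone}(a), $\Gamma_x=\Gamma_{\tilde x}\cap\{f>0\}$. By Proposition~\ref{P:cone}(b), $Df$ is positive-definite on $\Gamma_{\tilde x}$. With \eqref{eq:incl}, this shows that $\partial\Gamma_x=\Gamma_{\tilde x}\cap\{f=0\}$ is smooth. Take all the $A_j$ equal to $A\in\partial\Gamma_x$, and put $X=(A,1)$ and $Y=(T,0)$. Then
\[
Q(X,X)=f(A)=0,\qquad Q(X,Y)=\frac{Df(A)[T]}{d}=0,\qquad Q(Y,Y)=\frac{D^2f(A)[T,T]}{d(d-1)}.
\]
The vectors $X$ and $Y$ are linearly independent, so \eqref{eq:plane} forces $Q(Y,Y)<0$.

Last, we restrict to diagonal matrices. Since $\partial f/\partial\lambda_n>0$, the level set is a graph $\lambda_n=\varphi(\lambda_1,\dots,\lambda_{n-1})$. For $0\ne w\in\R^{n-1}$, the matrix $T=\diag(w,D\varphi[w])$ is tangent to it. Differentiating $f=0$ twice gives
\[
D^2\varphi[w,w]=-\frac{D^2f[T,T]}{\partial f/\partial\lambda_n}>0 .\qedhere
\]
\end{proof}

\section{Some Applications}\label{sec:4}

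We pass from the pointwise inequalities to cohomology by solving a linear elliptic equation. This method goes back to Gromov \cite{Gro} and is also used in \cite{Xiao,Col}.

\begin{proof}[Proof of Theorem~\ref{T:hodge}]
Let $X_j=(\chi_j,x^{(j)})$, where $\chi_j$ is smooth, closed, and lies in $\Gamma_{x^{(j)}}$ at every point. Integrating the pointwise inequality $\Phi(X_1,\dots,X_d)>0$ gives (P).

Let $d\ge2$. Polarizing the identity $S_k(\chi)\,\omega^n=\chi^k\wedge\omega^{n-k}$, we find an $(n-1,n-1)$-form $\Omega$ such that
\[
\Phi\bigl((\beta,0),X_2,\dots,X_d\bigr)\,\omega^n=\beta\wedge\Omega
\]
for all real $(1,1)$-forms $\beta$. The form $\Omega$ is a polynomial in $\omega,\chi_2,\dots,\chi_d$ with constant coefficients, so it is closed. In every orthonormal frame, Theorem~\ref{T:main} in degree $d-1$ gives
\[
\Phi(E,X_2,\dots,X_d)=\tfrac1dH(\bar X_2,\dots,\bar X_d)>0 .
\]
So $\Omega$ is strictly positive. Hence the operator $\psi\mapsto\sqrt{-1}\partial\bar\partial\psi\wedge\Omega$ is elliptic and self-adjoint, and its kernel consists of the constants. Its image therefore consists of all top-degree forms with integral zero.

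Now suppose that the class $Y=([\beta],z)$ satisfies $\Phi_M(Y,X_2,\dots,X_d)=0$. By the above, we can choose the representative $\beta$ so that $\Phi((\beta,z),X_2,\dots,X_d)=0$ at every point. Then \eqref{eq:AF} gives
\[
\Phi\bigl((\beta,z),(\beta,z),X_3,\dots,X_d\bigr)\le0
\]
at every point. Integrating proves (H).

Next, let $r$ be strictly right-Noetherian. The integral inequality and its equality case follow by integrating Theorem~\ref{T:strict}(2). For the signature, we repeat the argument above for $F$, with $X_2=(s\omega,1)$ for some $s>x_0$ and $X_j=(\chi_j,1)$ for $j\ge3$. The form $\Omega$ is the same for $F$ and $\tilde F$, so it is strictly positive by \eqref{eq:incl}. By Theorem~\ref{T:strict}(1) and (2), the pointwise form is positive on $X_2$ and negative-definite on its orthogonal complement. Hence the integrated form is positive on the class of $X_2$ and negative on every nonzero class orthogonal to it.
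\end{proof}

\begin{fexmp}\label{E:AM}
Let $d=n\ge4$ and $r(s)=s^n-ns+a$ with $a<n-1$. Then $x_0>x_1=1$ and $x_2=\cdots=x_{n-1}=0$. Since $r'$ has non-real roots, so does $r$. Here $f(A)=\det A-\tr A+a$, and the equation is
\[
\chi^n=n\,\chi\wedge\omega^{n-1}-a\,\omega^n .
\]
Let $\chi_1,\dots,\chi_n$ be solutions with values in $\partial\Gamma_x$, lying in arbitrary classes. Theorem~\ref{T:hodge} gives
\[
\int_M\chi_1\wedge\cdots\wedge\chi_n\ \ge\ \sum_{j=1}^n\int_M\chi_j\wedge\omega^{n-1}-a\int_M\omega^n\ =\ \frac1n\sum_{j=1}^n\int_M\chi_j^n,
\]
with equality only if the $\chi_j$ coincide. The classical Khovanskii--Teissier inequality bounds the left side only by the geometric mean of the volumes $\int_M\chi_j^n$.
\end{fexmp}

Finally, we compare Theorem~\ref{T:main} with the results of Fang--Ma. By \cite[Definition 1.1]{FM2}, a polynomial $P$ of degree at least two is ideal G\aa rding if the following hold:
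\begin{itemize}
\item every $\partial_iP$ is ideal G\aa rding;
\item $\{P>0\}$ has a convex component $\mathcal C_P$ that is stable under adding the positive orthant;
\item $\mathcal C_P\subset\mathcal C_{\partial_iP}$ for every $i$.
\end{itemize}
Real stable polynomials with positive leading coefficients are ideal G\aa rding \cite[Theorem 1.4]{FM2}.

\begin{fexmp}\label{E:ideal}
For $(y,s)\in\R\times\R^2$, let
\[
P(y,s)\coloneqq(y^2-|s|^2)(2y^2+|s|^2),\qquad\mathcal C\coloneqq\{y>|s|\}.
\]
The convex cone $\mathcal C$ is a component of $\{P>0\}$. The cubic $\partial_yP=2y(4y^2-|s|^2)$ has three distinct real roots in $y$ for every $s\ne0$, and its hyperbolicity cone contains $\overline{\mathcal C}\setminus\{0\}$. Both properties persist under small perturbations.

Choose a basis $v_1,v_2,v_3$ of $\R^3$ with each $v_i$ close to $(1,0,0)$. Then each $D_{v_i}P$ is hyperbolic, and its cone contains $\mathcal C$, hence also $v_1,v_2,v_3$. In the coordinates given by this basis, the partial derivatives of $P$ are therefore real stable with positive coefficients. So $P$ is ideal G\aa rding, with $\mathcal C_P=\mathcal C$.

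On the other hand, the points $X_3=(1,1,0)$ and $X_4=(1,0,1)$ lie in $\overline{\mathcal C}$, and
\[
D_{X_3}D_{X_4}P=24y^2-2|s|^2-4y(s_1+s_2)-8s_1s_2 .
\]
On the plane $s=(\tau,-\tau)$, this equals $24y^2+4\tau^2$, which is positive-definite. The same holds for nearby points $X_3,X_4\in\mathcal C$. Hence $P$ is not Lorentzian on $\mathcal C_P$, and the conclusion of Theorem~\ref{T:main} is not a consequence of the ideal G\aa rding property.
\end{fexmp}

\end{document}
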